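# Soft covering below the mutual information: the polynomial prefactor, arbitrary alphabets, and quantum outputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Pradhan and Winter proved that, for a finite memoryless channel, the best soft-covering code of rate $R$ has total variation error $1-e^{-n\Gamma(R)+o(n)}$. We determine the polynomial prefactor. For channels with positive entries, and several other classes, this gives one minus the optimal error up to a constant factor. We also prove their formula for arbitrary alphabets and targets. For classical-quantum channels we find the exact exponent of optimal codes in fidelity, and in trace distance when the target commutes with the outputs.

## 1. Setting and results

A channel is a family $(W_x)_{x\in\mathcal X}$ of probability measures on $\mathcal Y$, and $P$ is a target probability measure. A code consists of words $\mathbf x_1,\dots,\mathbf x_M\in\mathcal X^n$ with probabilities $q_i$. It is *uniform* if $q_i=1/M$. Its *overlap* is
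$$1-\tfrac12\Big\|\sum_i q_iW^n_{\mathbf x_i}-P^n\Big\|_1 .$$
For $R\ge0$, let $\Omega_n(R)$ be the supremum of the overlap over codes with $M=\lceil e^{nR}\rceil$. Our results hold whether the supremum is over uniform codes or all codes. They therefore also cover the intermediate $H_{-\infty}$ formulation of [1].

Let $w_x$ be the $P$-density of the absolutely continuous part of $W_x$. With natural logarithms and $0^0=0$, put
$$Z(\alpha,\beta)=\sup_S\int\Big(\sum_xS(x)w_x^\alpha\Big)^\beta dP,\qquad
\Gamma(R)=\sup_{\substack{0\le\alpha\le1\\0<\beta\le1}}\big[-\log Z(\alpha,\beta)-\beta(1-\alpha)R\big], \tag{1}$$
where $S$ ranges over finitely supported input laws. Let $I^*$ be the least mutual information of an input law whose output is the target.

### Previous results

- For finite alphabets and a target that is an output of the channel, He, Pradhan and Winter [1, Theorem "The exact strong converse exponent"] proved that $\Gamma(R)$ is the exponent of $\Omega_n(R)$. The strong converse itself is due to Watanabe and Hayashi [2].
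- Yu [3] treated optimal codes for finite classical channels under Rényi divergences.
- For classical-quantum channels, Hayashi, Cheng and Gao [4] proved the strong converse without an exponent.
- Exact quantum exponents are known for i.i.d. random codes whose mean output is the target. See Cheng, Gao, Li and Qiu [5] for trace distance and Li, Qiu and Zhang [6] for sandwiched Rényi divergences. These ensembles are suboptimal even classically [1].

To our knowledge, neither the prefactor for optimal codes nor their exponent beyond finite classical channels has been determined.

### New results

Let $R_0$ be the largest rate at which $(\alpha,\beta)=(0,1)$ attains (1), with $R_0=0$ if there is none.

**Theorem 1 (the prefactor).** Let $\mathcal X,\mathcal Y$ be finite, and let $P>0$ be an output of $W$. Let $0<R<I^*$ with $R\ne R_0$, and let $(\alpha,\beta)$ attain (1). With the explicit constant $\kappa\in[0,1]$ of Section 4, there are $c,C>0$ such that, for large $n$,
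$$c\,n^{-\kappa}e^{-n\Gamma(R)}\le\Omega_n(R)\le C(\log n)^{|\mathcal X|+2}\,n^{-\kappa}e^{-n\Gamma(R)}.$$
The logarithmic factor can be deleted outside one degenerate configuration, described in Section 4. In particular, it can be deleted if $W$ has two inputs, if the nonzero entries in each column are equal, or if all entries are positive. In the last case $R_0=0$ and
$$\Omega_n(R)=\begin{cases}\Theta\big(n^{-1/2}e^{-n\Gamma(R)}\big),&\beta=1,\\ \Theta\big(n^{-(1+\beta)/2}e^{-n\Gamma(R)}\big),&\beta<1.\end{cases} \tag{2}$$

**Theorem 2 (arbitrary alphabets).** For every input set, measurable output space, channel, target and $R\ge0$,
$$\Omega_n(R)\le2e^{-n\Gamma(R)}\qquad\text{and}\qquad-\tfrac1n\log\Omega_n(R)\to\Gamma(R).$$
For finite alphabets, also $\Omega_n(R)\ge c\,n^{-1}e^{-n\Gamma(R)}$ for large $n$.

Next let $\mathcal X$ be finite, and let the $W_x$ and the target $\sigma$ be density matrices, with $\operatorname{Tr}\sigma W_x>0$ for some $x$. The overlap is defined with the trace norm. Write $W_C$ for the output of a code $C$, and
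$$\tilde Q_s(\rho\|\sigma)=\operatorname{Tr}\big(\sigma^{\frac{1-s}{2s}}\rho\,\sigma^{\frac{1-s}{2s}}\big)^s.$$
For $0<s<\beta<1$ put $\alpha=s/\beta$, $\gamma=(1-\beta)/s$ and $A_x=\sigma^{\frac{1-s}{2s}}W_x\sigma^{\frac{1-s}{2s}}$. Define
$$h=\inf_{\tau>0,\ \operatorname{Tr}\tau=1}\ \max_x\ \operatorname{Tr}\big(\tau^{-\gamma/2}A_x\tau^{-\gamma/2}\big)^\alpha,$$
$$\tilde G(s,\beta)=-\beta\log h-(\beta-s)R,\qquad \tilde\Gamma(R)=\sup_{0<s<\beta<1}\tilde G(s,\beta).$$

**Theorem 3 (quantum outputs).**

(a) Always $\Omega_n(R)\le2e^{-n\tilde\Gamma(R)}$, and $\tilde\Gamma(R)>0$ for $R<I^*$.

(b) If $\sigma$ commutes with every $W_x$, then $-\frac1n\log\Omega_n(R)\to\tilde\Gamma(R)$.

(c) For every $\sigma$ and $s\in(0,1)$, maximizing over codes of size $\lceil e^{nR}\rceil$,
$$-\tfrac1n\log\max_C\tilde Q_s(W_C\|\sigma^{\otimes n})\to\sup_{s<\beta<1}\tilde G(s,\beta).$$

In (b) the outputs need not commute with each other. Thus (b) contains the theorem of [1] and covers every classical-quantum channel with a maximally mixed target. In (c), $s=1/2$ is the fidelity. We do not determine the trace-distance exponent for noncommuting targets.

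**Sources of ideas.** The rounding in Lemma 1 follows Barman and Fawzi's treatment of channel coding [7]. The duality in Lemma 3 is a form of the one in [1]. The role of singular channels and two-dimensional local estimates is known from channel coding [8, 9] and lossy compression [10]. The quantity $h$ is a minimax analogue of the club-sandwiched quantities of [6, 11].

Below, $\ell=\log n$. The symbols $\lesssim,\gtrsim,\asymp$ hide positive constants independent of $n$, for large $n$.

## 2. Two tools

The classical overlap equals $\int\min\{1,\sum_iq_iw_{\mathbf x_i}\}\,dP^n$, where $w_{\mathbf x}$ is the product density. We use the same formula when the $W_x$ are subprobability measures.

**Lemma 1.** Let
$$L=\sup_\mu\int\min\Big\{1,\sum_{\mathbf x}\mu(\mathbf x)\min(w_{\mathbf x},M)\Big\}\,dP^n,$$
over finitely supported laws $\mu$ on $\mathcal X^n$. Every code of size $M$ has overlap at most $2L$. The supremum over uniform codes is at least $(1-1/e)L$.

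*Proof.* Truncating each $q_iw_{\mathbf x_i}$ at $1$ does not change the overlap. Moreover,
$$\min(q_iw_{\mathbf x_i},1)\le\max(q_i,1/M)\min(w_{\mathbf x_i},M),$$
and $\sum_i\max(q_i,1/M)\le2$. This gives the upper bound.

For the lower bound, draw the words independently from $\mu$. At a fixed output put $\zeta_i=\min(w_{\mathbf x_i}/M,1)$ and $z=M\mathbb E\zeta_1$. Then
$$\mathbb E\min\Big\{1,\sum_i\zeta_i\Big\}\ge1-\prod_i\mathbb E(1-\zeta_i)\ge1-e^{-z}\ge(1-1/e)\min(1,z).$$
Integrate over the output. ∎

**Lemma 2.**

(a) Fix linearly independent vectors $d_1,\dots,d_r$. Consider a sum of independent random vectors containing disjoint groups of $m_1,\dots,m_r$ summands. Suppose each summand of group $j$ takes two values differing by $d_j$, each with probability at least $c_j$. Then the sum lies in any given ball of bounded radius with probability $\lesssim\prod_j(1+c_jm_j)^{-1/2}$.

(b) Let $Q$ have finite support, and let $f:\operatorname{supp}Q\to\mathbb R^k$ have nonsingular covariance. Let $N$ be the vector of counts in $n$ independent samples. For each $K$ there is $K'$ such that, uniformly for $|z-n\mathbb Ef|\le K\sqrt n$,
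$$\Pr\Big\{\Big|\sum_aN(a)f(a)-z\Big|\le K',\ \ |N-nQ|\le K'\sqrt n\Big\}\gtrsim n^{-k/2}.$$

*Proof.* (a) Write each law in group $j$ as a mixture in which the uniform law on its two values has weight $2c_j$. Condition on the mixture choices and on all summands not drawn from these uniform laws. What remains is a constant plus $\sum_jd_j\,\mathrm{Bin}(k_j,\frac12)$, where the $k_j\sim\mathrm{Bin}(m_j,2c_j)$ are independent. The ball contains $O(1)$ of its values, each of probability $\lesssim\prod_j(1+k_j)^{-1/2}$. Now use $\mathbb E(1+k_j)^{-1}\lesssim(1+c_jm_j)^{-1}$ and Jensen's inequality.

(b) Let $|\operatorname{supp}Q|=d+1$. The real solutions of $\sum N(a)=n$, $\sum N(a)f(a)=z$ contain a $(d-k)$-dimensional ball of radius $\sqrt n$ within $O(\sqrt n)$ of $nQ$. Rounding gives $\gtrsim n^{(d-k)/2}$ admissible count vectors. By Stirling's formula, each has probability $\asymp n^{-d/2}$. ∎

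## 3. Finite models and Theorem 2

A *finite model* has finite alphabets, $P>0$, and a nonzero nonnegative matrix $W$ with row sums at most $1$. Let $E=\{(x,y):W(y|x)>0\}$ and $w(x,y)=w_x(y)$. Given an output law $Q_Y$ and a kernel $V$, put
$$f_1=\log\frac{Q_Y(y)}{P(y)},\qquad f_2=\log\frac{V(y|x)}{P(y)}-R,\qquad f_3=\log\frac{V(y|x)}{W(y|x)}. \tag{3}$$
For a law $Q$ on $E$, use its own marginal and conditional in (3), and set $F_j(Q)=\mathbb E_Qf_j$. These functions are continuous and convex. For a probability vector $\lambda\in\mathbb R^3$, let $G(\lambda)=\min_Q\lambda\cdot F(Q)$. The function $G$ is continuous, concave, and at least $-R$. We parametrize
$$\lambda=(1-\beta,\ \beta(1-\alpha),\ \alpha\beta),$$
and call $j$ *active* if $\lambda_j>0$.

**Lemma 3.** For $\beta>0$, $G(\lambda)$ is the bracket in (1). Moreover,
$$\Gamma=\max_\lambda G(\lambda)=\min_Q\max_jF_j(Q).$$
For optimal $\lambda$ and $Q$, we have $F_j(Q)=\Gamma$ for active $j$, and $\lambda\cdot f=\Gamma$ on $\operatorname{supp}Q$. If also $\beta>0$, then $S=Q_X$ attains $Z=Z(\alpha,\beta)$, and with $g=\sum_xS(x)w_x^\alpha$,
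$$Q_Y=Pg^\beta/Z,\qquad Q(x|y)=S(x)w(x,y)^\alpha/g(y). \tag{4}$$

*Proof.* Since $D(Q\|Q_X\times P)=\min_SD(Q\|S\times P)$,
$$\lambda\cdot F(Q)+\beta(1-\alpha)R=\min_S\Big[D(Q_Y\|P)+\beta\,\mathbb E_Q\log\frac{Q(x|y)}{S(x)w(x,y)^\alpha}\Big].$$
Fix $S$. Minimize first over $Q(x|y)$ and then over $Q_Y$, using Gibbs' inequality. The value is $-\log\sum_yP(y)g(y)^\beta$, and the unique minimizer has the form (4). This identifies $G$.

The minimax theorem gives the formula for $\Gamma$. It also shows that optimal pairs are saddle points, which gives (4) and $F_j(Q)=\Gamma$ for active $j$. On the face with support $\operatorname{supp}Q$, the gradient of $F_j$ is $f_j$ up to a constant. Hence $\lambda\cdot f$ is constant there, and its mean is $\Gamma$. ∎

For a pair of words put $T_j=\sum_if_j(x_i,y_i)-n\Gamma$. Wherever (3) is defined,
$$P^n=Q_Y^n\,e^{-n\Gamma-T_1},\qquad\min(W^n,e^{nR}P^n)=V^n\,e^{-n\Gamma-\max(T_2,T_3)}. \tag{5}$$
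For $\mathcal G\subseteq E^n$ define
$$\Lambda(\mathcal G)=e^{n\Gamma}\max_\mu\sum_{\mathbf y}\min\Big\{P^n(\mathbf y),\sum_{\mathbf x:(\mathbf x,\mathbf y)\in\mathcal G}\mu(\mathbf x)\min\big(W^n(\mathbf y|\mathbf x),e^{nR}P^n(\mathbf y)\big)\Big\}.$$
This is subadditive in $\mathcal G$. Write $\Lambda=\Lambda(E^n)$. Lemma 1 gives
$$\Omega_n(R)\asymp e^{-n\Gamma}\Lambda .$$

**Lemma 4.** Let $\varphi$ be a measure on pairs of words, of mass $p$, supported where $T_j\le z_j$ for all $j$. Suppose that, for some law $\mu$,
$$\varphi(\mathbf x,\mathbf y)\le p_X\,\mu(\mathbf x)V^n(\mathbf y|\mathbf x),\qquad\sum_{\mathbf x}\varphi(\mathbf x,\mathbf y)\le p_Y\,Q_Y^n(\mathbf y).$$
Then $\Lambda\ge p\theta$, where $\theta=\min\{e^{-z_1}/p_Y,\ e^{-z_2}/p_X,\ e^{-z_3}/p_X\}$.

*Proof.* By (5), $\theta e^{-n\Gamma}\sum_{\mathbf x}\varphi(\mathbf x,\mathbf y)$ is at most each of the two terms in the minimum defining $\Lambda$. ∎

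**Proof of Theorem 2.** *Upper bound.* Let $Z_n$ be the quantity $Z$ for $(W^n,P^n)$. Fix $y_1,\dots,y_{n-1}$. The inner sum defining $Z_n$ is the corresponding sum for the first $n-1$ letters, multiplied by $\sum_xS'(x)w_x(y_n)^\alpha$ for some law $S'$. Integrating over $y_n$ first gives $Z_n\le Z_{n-1}Z$. Every code therefore has overlap at most
$$\int\Big(\sum_iq_i^\alpha w_{\mathbf x_i}^\alpha\Big)^\beta dP^n\le\Big(\sum_iq_i^\alpha\Big)^\beta Z^n\le M^{\beta(1-\alpha)}Z^n.$$
Use $M\le2e^{nR}$ and optimize.

*Finite models.* Take an optimal $Q$. Since $\lambda\cdot f$ is constant, the covariance of $f$ has rank at most two. Also $\mathbb ET_j\le0$. By Lemma 2(b), the event that all $T_j\le O(1)$ has $Q^n$-probability $\gtrsim1/n$. Apply Lemma 4 to the restriction of $Q^n$ to this event, with $\mu=Q_X^n$ and $p_X=p_Y=1$. We get $\Lambda\gtrsim1/n$. Deleting outputs with $P(y)=0$ reduces any finite channel with $\Gamma<\infty$ to this case.

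*General channels.* If every $w_x$ is null, then $\Omega_n=0$ and $\Gamma=\infty$. Otherwise choose finitely many inputs and simple functions $0\le w'_x\le w_x$, not all null. They define a finite model whose overlaps are at most those of $W$.

These models form a directed family along which $G$ decreases to a concave limit $G_\infty\ge-R$. By monotone convergence, $G_\infty$ is the bracket in (1) when $\beta>0$. By concavity, the remaining point $\beta=0$ does not raise its supremum. Finally, the compact sets $\{G\ge t\}$ decrease along the family, so if all are nonempty they have a common point. Thus $\inf_{\text{models}}\max G=\sup G_\infty=\Gamma$, and the finite case completes the proof. ∎

For finite alphabets, this proof shows that i.i.d. random coding from $Q_X$ attains $\Gamma$. The suboptimality observed in [1] comes from requiring the sampling law to have output $P$.

## 4. The constant $\kappa$

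Assume the hypotheses of Theorem 1.

First, $\Gamma>0$. Otherwise an optimal $Q$ would have $F_1=F_3=0$ and $F_2\le0$, giving $I^*\le R$. Next, an input law with output $P$ gives a joint law with $F_1=F_3=0$. Hence every optimal $\lambda$ has $\lambda_2>0$, that is, $\beta>0$ and $\alpha<1$.

Since $\Gamma(R)+R$ is nondecreasing, $(0,1)$ attains (1) at every positive rate up to $R_0$. Define

- $\kappa=0$ if $R<R_0$;
- $\kappa=1/2$ if $R>R_0$ and $\beta=1$, in which case $0<\alpha<1$.

It remains to define $\kappa$ for $R>R_0$ and $\beta<1$. By strict concavity, $g$ is then the same for all $S$ attaining $Z$. It is positive, because every output is reachable and $t^\beta$ has infinite slope at $0$. Put
$$Q_Y=Pg^\beta/Z,\qquad V(y|x)=P(y)w(x,y)^\alpha g(y)^{\beta-1}/Z.$$
For $\beta=1$ we use $V=Pw^\alpha/Z$.

In both cases, the first-order conditions for $S$ say that the row sums of $V$ are at most $1$. Let $\mathcal X^*$ be the set of rows with sum $1$, and let $\eta\in(0,1)$ bound the other sums. Every optimal $Q$ has the form $S\times V$ with $S$ supported in $\mathcal X^*$. With this $V$, the active functions in (3) are defined on all of $E$, and substitution gives $\lambda\cdot f=\Gamma$ there. Since $V_x$ and $W_x$ have the same support,
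$$\text{if }x\in\mathcal X^*\text{ and }f_3(x,\cdot)\text{ is constant, then }f_3(x,\cdot)=0. \tag{6}$$

Return to $\beta<1$. The function $g$ is nonconstant, since $D(Q_Y\|P)=\Gamma>0$. The input marginals of optimal laws form the polytope
$$\Pi=\{S\text{ on }\mathcal X^*:\ SV=Q_Y,\ \ \mathbb E_{S\times V}f_2\le\Gamma,\ \ \mathbb E_{S\times V}f_3\le\Gamma\}.$$
Let $\mathcal U$ be the family of their supports. It is closed under unions.

Put $\xi=(\log g,\ \alpha\log w)$. Modulo constants, its coordinates span the same space as the active $f_j$. For $U\subseteq\mathcal X^*$ define
$$r(U)=\dim\operatorname{span}\{\xi(x,y)-\xi(x,y'):\ x\in U,\ (x,y),(x,y')\in E\}.$$
If $\alpha>0$, then $F_3=\Gamma>0$ at the optimum. So (6) gives $r(U)\ge1$ for $U\in\mathcal U$.

Call a set $U$ containing a member of $\mathcal U$ *rigid* if $\alpha>0$ and
$$\log w(x,y)=b(y)\quad\text{for all }(x,y)\in E\text{ with }x\in U,$$
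where $b$ is not an affine function of $\log g$. The function $b$ is unique, because $U$ reaches every output. For rigid $U$ put $\Delta=\log w-b$ on $E$, and $\bar\Delta_x=\mathbb E_{V_x}\Delta(x,\cdot)$ for $x\in\mathcal X^*$.

For $U\in\mathcal U$ and $U\subseteq U'\subseteq\mathcal X^*$, let
$$\delta(U,U')=\begin{cases}1/2,&U\text{ is not rigid, or }\bar\Delta_x\ne0\text{ for some }x\in U',\\ 1,&U'\text{ is rigid},\\ 3/4,&\text{otherwise}.\end{cases}$$
Finally, define
$$\kappa=\min_{U,U'}\kappa(U,U'),\qquad\kappa(U,U')=(1-\beta)\,\delta(U,U')+\beta\,\frac{r(U)+r(U')}4. \tag{7}$$

**The logarithmic factor in Theorem 1 can be deleted unless $\beta<1$ and some $U\in\mathcal U$ is rigid while $\mathcal X^*$ is not.**

*Special channels.* Every optimal $Q$ has $I_Q(X;Y)=F_2-F_1+R\ge R>0$, so it uses two different rows of $W$. For binary inputs this forces $U=\mathcal X^*$. If the nonzero entries of each column are equal, then $U$ is rigid exactly when $\mathcal X^*$ is. So the degenerate configuration occurs in neither class.

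Suppose $W>0$. Then $\alpha=0$ gives the value $-\beta R$ in (1), so $R_0=0$ and $\alpha>0$. Two different positive rows rule out rigidity. If $c_1\log g+c_2\log w$ depends only on $x$ for $x\in U$, then $c_2\ne0$ would make those rows proportional, hence equal. So $c_2=0$, and then $c_1=0$. Thus $r(U)=2$, and (7) gives (2).

*Example.* Take a binary symmetric channel with crossover probability $p\in(0,\frac12)$ and target $(1-q,q)$.

- If $q=\frac12$, then $\beta<1$ would make $g$ constant by symmetry. Hence $\kappa=\frac12$.
- If $p<q<\frac12$, then $\sum_yW(y|x)^\alpha P(y)^{1-\alpha}$ has a unique maximizing input for every $0<\alpha<1$. This rules out $\beta=1$, so $\kappa=(1+\beta)/2>\frac12$.

## 5. Upper bound in Theorem 1

For $R<R_0$, use Theorem 2. Assume $R>R_0$. A *cell* is the set of pairs in $E^n$ with prescribed values $z_j=\lfloor T_j\rfloor$ for all active $j$.

**Lemma 5.** Suppose that, for every cell $\mathcal C$:

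- the output projection of $\mathcal G\cap\mathcal C$ has $Q_Y^n$-measure at most $u$;
- for every $\mathbf x$, its section at $\mathbf x$ has $V^n(\cdot|\mathbf x)$-measure at most $v$.

Then $\Lambda(\mathcal G)\lesssim u^{1-\beta}v^\beta$. The first hypothesis is not needed if $\beta=1$.

*Proof.* Put $u_1=u$ and $u_2=u_3=v$. By (5), $\Lambda(\mathcal G\cap\mathcal C)\le\min_{j\text{ active}}u_je^{-z_j}$. A nonempty cell has $-1<\lambda\cdot z\le0$. For active $j$ set
$$d_j=z_j-\log u_j-\sum_i\lambda_i(z_i-\log u_i).$$
Since $\lambda\cdot d=0$, we have $\max_jd_j\ge c|d|$. The cell therefore contributes $\lesssim u^{1-\beta}v^\beta e^{-c|d|}$. The vector $d$ is within $O(1)$ of a fixed translate of the integer vector $z$. Hence $\sum e^{-c|d|}=O(1)$. ∎

Both $u$ and $v$ may always be taken to be $1$. We discard sets whose contribution is smaller than every power of $n$. By (5), we first discard pairs with $\max(T_2,T_3)>\sqrt n$.

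**The case $\beta=1$.** Since $(1-\alpha)T_2+\alpha T_3=0$, the remaining pairs satisfy $\sum_if_3(x_i,y_i)\ge n\Gamma/2$. So some letter $x$ with $f_3(x,\cdot)\not\equiv0$ occurs $\gtrsim n$ times. If $x\notin\mathcal X^*$, the mass of $V^n(\cdot|\mathbf x)$ is exponentially small. Otherwise $f_3(x,\cdot)$ is nonconstant by (6), and Lemma 2(a) applies. Thus $v\lesssim n^{-1/2}$, as required.

**The case $\beta<1$.** Let $m_x$ and $N(x,y)$ be the input and joint counts, and let $k$ count the letters outside $\mathcal X^*$. The mass of $V^n(\cdot|\mathbf x)$ is at most $\eta^k$. By this bound, Hoeffding's inequality and Lemma 5, we may discard pairs violating any of the following:

- $k\le\ell^2$;
- the output counts are within $\ell\sqrt n$ of $nQ_Y$;
- $|N(x,y)-m_xV(y|x)|\le\ell\sqrt n$ for $x\in\mathcal X^*$.

For the remaining pairs, $m/n$ satisfies the linear constraints defining $\Pi$ up to $O(\ell/\sqrt n)$. Hoffman's bound [12] says that the distance to a fixed nonempty polyhedron is at most a constant times the largest constraint violation. Hence
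$$\Big|m-n\sum_ic_iS_i\Big|\lesssim\ell\sqrt n \tag{8}$$
for a convex combination of the vertices $S_i$ of $\Pi$. Let $U$ be the support of a vertex with largest coefficient. Then $m_x\gtrsim n$ for $x\in U$. We split the input words according to $U$.

A cell confines $\sum_i\xi(x_i,y_i)$ to a bounded ball. Lemma 2(a) gives
$$u\lesssim n^{-1/2},\qquad v\lesssim\eta^kn^{-r(U)/2}. \tag{9}$$

*(i) $U$ is not rigid.* Then (9) gives a contribution $\lesssim n^{-\kappa(U,U)}\le n^{-\kappa}$.

*(ii) $\mathcal X^*$ is rigid.* Split further according to $k$. A cell confines $\sum_ib(y_i)$ to an interval of length $O(k+1)$. The pair $(\log g,b)$ has nonsingular covariance under $Q_Y$, so $u\lesssim(k+1)/n$. Since $\sum_k(k+1)^{1-\beta}\eta^{\beta k}<\infty$, the contribution is again $\lesssim n^{-\kappa(U,U)}$.

*(iii) $U$ is rigid and $\mathcal X^*$ is not.* Split the words into $O(\ell^{|\mathcal X|})$ classes according to the numbers $\lfloor\log(1+m_x)\rfloor$. Fix one word of a class, with its coefficients in (8). Call a vertex *heavy* if $nc_i\ge\ell^2\sqrt n$. Define $t_x\in[0,1]$ for $x\in\mathcal X^*$ as follows:

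- $t_x=1$ for $x\in U$;
- $n^{t_x}=\max\{nc_i:S_i\text{ heavy},\ S_i(x)>0\}$ for other letters used by a heavy vertex;
- $n^{t_x}=\min(1+m_x,\sqrt n)$ for the remaining letters.

By (8), $n^{t_x}\lesssim1+m_x\lesssim\ell^2n^{t_x}$ throughout the class. Put $U_\theta=\{x:t_x>\theta\}$. For $\frac12\le\theta<1$ this is a union of vertex supports, so it belongs to $\mathcal U$. With $\max\emptyset=0$, let
$$a_1=\max\{t_x:\Delta(x,\cdot)\not\equiv0\},\quad a_2=\max\{t_x:\bar\Delta_x\ne0\},\quad a_3=\max\{t_x:r(U\cup\{x\})=2\}.$$
Note that $a_2\le a_1$. Since $r(U)\ge1$, Lemma 2(a) gives
$$v\lesssim n^{-(1+a_3)/2}.$$
Another application of Hoeffding's inequality and Lemma 5 lets us assume $|\sum_i\Delta(x_i,y_i)|\lesssim\ell^2n^{\max(a_1/2,\,a_2)}$. A cell then confines $\sum_ib(y_i)$ to an interval of this length. Together with (9), this gives
$$u\lesssim\ell^2n^{-1+a},\qquad a=\max\{a_1/2,\ \min(a_2,\tfrac12)\}.$$

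Now let $\theta$ be uniform on $[0,\frac12)$, and consider the admissible pair $(U_{\theta+1/2},U_\theta)$. The definitions give
$$r(U_t)=1+\mathbf 1\{a_3>t\}\qquad(0\le t<1),$$
$$1-\delta(U_{\theta+1/2},U_\theta)=\tfrac14\mathbf 1\{a_1>\theta\}+\tfrac14\mathbf 1\{a_1>\theta+\tfrac12\text{ or }a_2>\theta\}.$$
So the mean of $(r(U_{\theta+1/2})+r(U_\theta))/4$ is $(1+a_3)/2$. The mean of $1-\delta$ is
$$\tfrac12\min(a_1,\tfrac12)+\tfrac12\max\{(a_1-\tfrac12)^+,\ \min(a_2,\tfrac12)\}\ge a.$$
Therefore
$$u^{1-\beta}v^\beta\lesssim\ell^2n^{-\mathbb E\,\kappa(U_{\theta+1/2},U_\theta)}\le\ell^2n^{-\kappa}.$$
Summing over the classes proves the upper bound. Only case (iii) produces a logarithmic factor. ∎

## 6. Lower bound in Theorem 1

If $R<R_0$, take $Q$ optimal at rate $R_0$. At rate $R$ it has $f_2\equiv\Gamma(R)$ and $F_1,F_3\le\Gamma(R_0)<\Gamma(R)$. So all $T_j\le0$ with $Q^n$-probability tending to one. Lemma 4 gives $\Lambda\gtrsim1$.

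Assume $R>R_0$. If $\beta=1$, take any optimal $Q$. If $\beta<1$, take a pair $(U,U')$ attaining (7), and an optimal $Q$ with input support $U$.

### Case A: $\beta=1$, or $\beta<1$ and $\operatorname{Cov}_Q\xi$ has rank one

Under $Q^n$, all active $T_j$ are multiples of one centered, nonconstant sum $T_*$. We take $T_*=T_3$ if $\beta=1$, using (6), and $T_*=T_1$ otherwise.

There is at most one inactive sum $T_\circ$, and $\mathbb ET_\circ\le0$. Either $T_\circ-\mathbb ET_\circ$ is a multiple of $T_*$, or the pair has nonsingular covariance. In the first case apply Lemma 2(b) in one dimension. In the second, apply it in two dimensions and add $\asymp\sqrt n$ disjoint windows below $\mathbb ET_\circ$. Either way,
$$Q^n\{|T_*|\le O(1),\ T_\circ\le O(1)\}\gtrsim n^{-1/2}.$$
Lemma 4 with $p_X=p_Y=1$ gives $\Lambda\gtrsim n^{-1/2}$. This suffices if $\beta=1$ or $r(U)\ge1$, because then $\kappa\ge\frac12$.

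If $r(U)=0$, then $\alpha=0$ and $T_1$ depends only on $\mathbf x$. Center the window at $T_1=-\beta\ell/2$ instead, so that $T_2=(1-\beta)\ell/2+O(1)$. We can still impose $T_3\le0$. The nonsingular case is unchanged, and if $f_3$ is affine in $f_1$, then (6) gives $T_3=-n\Gamma$.

Take $\mu$ to be $Q_X^n$ conditioned on the window. Then $p\gtrsim n^{-1/2}$, $p_X\lesssim n^{-1/2}$ and $p_Y=1$. Lemma 4 gives $\Lambda\gtrsim n^{-(1-\beta)/2}\ge n^{-\kappa}$.

### Case B: $\beta<1$ and $\operatorname{Cov}_Q\xi$ has rank two

Here $\alpha>0$, so all indices are active. The function $r$ is monotone, and one added letter suffices to realize the value of $\delta$. So we may assume that either

- $U'=U$; or
- $U$ is rigid and $U'=U\cup\{x'\}$, with $\Delta(x',\cdot)\not\equiv0$.

Put $\delta=\delta(U,U')$, $\rho=(r(U)+r(U'))/4$, and
$$z_1=(\kappa-\delta)\ell,\qquad z_2=z_3=(\kappa-\rho)\ell.$$
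Then $\lambda\cdot z=0$. By Lemma 4, it suffices to construct $\varphi$ supported on $T=z+O(1)$ with
$$p\gtrsim n^{-1},\qquad p_X\lesssim n^{\rho-1},\qquad p_Y\lesssim n^{\delta-1}. \tag{10}$$

Take $\varepsilon=0$ if $U'=U$, and $\varepsilon\in[n^{-1/2},2n^{-1/2}]$ otherwise. Under a law $\nu$, draw $n$ independent pairs as follows. With probability $1-\varepsilon$ use $Q$. With probability $\varepsilon$ use the input $x'$ and an output from $V_{x'}$. Let $\mathcal E$ be the event that

1. $|T-z|\le K'$;
2. $|N-nQ|\le K'\sqrt n$;
3. if $\varepsilon>0$, then $|N(x',y)-n\varepsilon V(y|x')|\le Kn^{1/4}$ for all $y$.

Let $\varphi$ be $\nu$ restricted to $\mathcal E$. The estimates below are uniform in $\varepsilon$.

*The mass $p$.* For large $K$, condition 3 has probability at least $\frac12$ by Chebyshev's inequality. Condition on the positions carrying $x'$ and on their outputs. The other $n-O(\sqrt n)$ pairs are i.i.d. with law $Q$. Condition 1 prescribes their sum at distance $O(\sqrt n)$ from its mean. Lemma 2(b) gives $p\gtrsim1/n$ for large $K'$.

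*The factor $p_X$.* If $r(U)=2$, then $\rho=1$, and we take $\mu=\nu_X$ and $p_X=1$.

Suppose $r(U)=1$. Let $\mu$ be $\nu_X$ conditioned on the input projection of $\mathcal E$, and let $p_X$ be the probability of that projection. Some nonzero linear combination $\psi$ of the coordinates of $\xi$ depends only on $x$ for $x\in U$. It is nonconstant on $U$, because the covariance has rank two. Put $\bar\psi(x)=\mathbb E_{V_x}\psi$.

By conditions 1 and 3, $\sum_i\bar\psi(x_i)$ is confined to an interval. Its length is $O(1)$ if $r(U')=1$, and $O(n^{1/4})$ if $r(U')=2$. Lemma 2(a) gives $p_X\lesssim n^{-1/2}$ and $p_X\lesssim n^{-1/4}$ respectively, as (10) requires.

*The factor $p_Y$.* On the output projection of $\mathcal E$ we have $\nu_Y\lesssim Q_Y^n$. This is an equality for $\varepsilon=0$. For $\varepsilon>0$, condition 2 gives
$$\log\frac{\nu_Y(\mathbf y)}{Q_Y^n(\mathbf y)}\le\varepsilon\sum_i\Big(\frac{V(y_i|x')}{Q_Y(y_i)}-1\Big)=O(1).$$
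So we may take $p_Y\lesssim\max_{\mathbf y}\nu(\mathcal E|\mathbf y)$, which settles $\delta=1$.

For the other cases, note that every output letter occurs $\asymp n$ times on $\mathcal E$. Also, condition 1 fixes $\sum_i\log w(x_i,y_i)=nR+T_2-T_3$ at $nR+O(1)$.

- Suppose $U$ is not rigid. Since the covariance has rank two, $\log w$ is not a function of $y$ on $\operatorname{supp}Q$. Lemma 2(a), applied conditionally on $\mathbf y$, gives $p_Y\lesssim n^{-1/2}$.
- Suppose $U'\ne U$, and choose $y_0$ with $\Delta(x',y_0)\ne0$. Given $y_i=y_0$, the summand $\log w$ takes two distinct values, each with probability $\gtrsim n^{-1/2}$. Lemma 2(a) gives $p_Y\lesssim n^{-1/4}$, which settles $\delta=3/4$.
- Suppose in addition that $\bar\Delta_{x'}\ne0$. On $\mathcal E$ we have $\sum_ib(y_i)=nR-n\varepsilon\bar\Delta_{x'}+O(n^{1/4})$. So there are $\asymp n^{1/4}$ values of $\varepsilon$ whose events have disjoint output projections. Average their measures $\varphi$ and their laws $\mu$. The bounds on $p$ and $p_X$ persist, and $p_Y$ improves to $O(n^{-1/2})$.

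This proves (10) and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

We use two standard facts, along with Hölder's inequality for Schatten quasi-norms [14].

- For states and $0<s<1$, we have $1-\frac12\|\rho-\sigma\|_1\le\operatorname{Tr}\rho^s\sigma^{1-s}\le\tilde Q_s(\rho\|\sigma)$. These are the inequalities of Audenaert et al. [13] and Araki–Lieb–Thirring [14].
- If $\phi$ is concave and nondecreasing with $\phi(0)=0$, then $A\mapsto\operatorname{Tr}\phi(A)$ is monotone and subadditive on positive semidefinite matrices (Rotfel'd; see [14]).

Write $H$ for the von Neumann entropy.

**Step 1: converse.** Since $1/s=1/\alpha+\gamma$, Hölder's inequality gives $\|A\|_s\le\|\tau^{-\gamma/2}A\tau^{-\gamma/2}\|_\alpha$ for every faithful state $\tau$. Apply it to $\sum_iq_iA_{\mathbf x_i}$ with the state $\tau^{\otimes n}$. Subadditivity of $\operatorname{Tr}(\cdot)^\alpha$, followed by optimization over $\tau$, gives
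$$\tilde Q_s(W_C\|\sigma^{\otimes n})\le\Big(h^n\sum_iq_i^\alpha\Big)^\beta\le M^{\beta-s}h^{n\beta}. \tag{11}$$
This proves the bound in (a) and the converse halves of (b) and (c).

**Step 2: positivity.** Let $K$ be invertible on a subspace containing the supports of all $A_x$. Taking $\tau\propto(K^*K)^{-1/\gamma}$ there, with vanishing weight on the complement, shows that
$$h\le\max_x\Phi_x(K),\qquad\Phi_x(K)=\operatorname{Tr}(KA_xK^*)^\alpha\,\big[\operatorname{Tr}(KK^*)^{-1/\gamma}\big]^{\alpha\gamma}. \tag{12}$$
Let $R<I^*$. Linear programming duality gives a Hermitian $\Theta$ on $\operatorname{supp}\sigma$ such that
$$H(W_x)-H(\sigma)+\operatorname{Tr}\Theta(W_x-\sigma)<-R$$
whenever $\operatorname{supp}W_x\subseteq\operatorname{supp}\sigma$.

Take $s=\frac12$, $\alpha=1-\varepsilon$ and $K=e^{\varepsilon\Theta/2}\sigma^{-1/2}$. Then $1/\gamma=1+\varepsilon+O(\varepsilon^2)$. For the letters just considered, $\log\Phi_x(K)$ is $\varepsilon$ times the left side above, plus $o(\varepsilon)$. For every other letter, $\Phi_x(K)$ tends to the mass of $W_x$ on $\operatorname{supp}\sigma$, which is below $1$. So $\log h<-\varepsilon R$ for small $\varepsilon>0$. Since $\beta-s=\beta\varepsilon$, we get $\tilde G>0$. This proves (a).

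**Step 3: codes attaining (11).** Fix $(s,\beta)$ and work on $\operatorname{supp}\sum_xA_x$. There the objective defining $h$ tends to infinity as $\tau$ approaches the boundary. So it has a faithful minimizer $\tau$, with value $h_0\ge h$. For the letters attaining the maximum, define states
$$V_x=h_0^{-1}\big(\tau^{-\gamma/2}A_x\tau^{-\gamma/2}\big)^\alpha.$$
For Hermitian $\Theta$,
$$\frac{d}{dt}\Big|_{t=0}\log\Phi_x\big(e^{t\Theta/2}\tau^{-\gamma/2}\big)=\alpha\operatorname{Tr}\Theta(V_x-\tau).$$
By minimality, these derivatives cannot all be negative. By separation, $\tau=\sum_xS(x)V_x$ for some law $S$.

Put $H_1=H(\tau)$ and $H_2=\sum_xS(x)H(V_x)\le H_1$. Draw a uniform code of $M=\lceil e^{k(H_1-H_2)}\rceil$ independent words from $S^k$. Fix $\varepsilon>0$. Let $\Pi$ be the spectral projection of $\tau^{\otimes k}$ for eigenvalues between $e^{-k(H_1+\varepsilon)}$ and $e^{-k(H_1-\varepsilon)}$. Let $V'_{\mathbf x}$ be the part of $V_{\mathbf x}$ with eigenvalues between $e^{-k(H_2+\varepsilon)}$ and $e^{-k(H_2-\varepsilon)}$. Put
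$$B=\frac1M\sum_i\Pi V'_{\mathbf x_i}\Pi.$$
We have $\mathbb EV'_{\mathbf x}\le\tau^{\otimes k}$. The law of large numbers gives $\mathbb E\operatorname{Tr}B\to1$. Separating equal and distinct indices gives
$$\mathbb E\operatorname{Tr}B^2\le e^{-k(H_1-\varepsilon)}+M^{-1}e^{-k(H_2-\varepsilon)}\le2e^{-k(H_1-\varepsilon)}.$$
By Hölder's inequality,
$$\mathbb E\operatorname{Tr}B^s\ge\frac{(\mathbb E\operatorname{Tr}B)^{2-s}}{(\mathbb E\operatorname{Tr}B^2)^{1-s}}\gtrsim e^{k(1-s)(H_1-\varepsilon)}.$$
Also,
$$A_x=h_0^{1/\alpha}\tau^{\gamma/2}V_x^{1/\alpha}\tau^{\gamma/2},\qquad V_{\mathbf x}^{1/\alpha}\ge e^{-k(H_2+\varepsilon)(1/\alpha-1)}V'_{\mathbf x},\qquad(\tau^{\otimes k})^\gamma\ge e^{-k\gamma(H_1+\varepsilon)}\Pi.$$
The function $\operatorname{Tr}(D^{1/2}AD^{1/2})^s$ is symmetric in $A,D\ge0$ and monotone in each. Hence
$$\mathbb E\,\tilde Q_s(W_C\|\sigma^{\otimes k})\ge h^{k\beta}e^{-k(\beta-s)(H_2+\varepsilon)-k(1-\beta)(H_1+\varepsilon)}\,\mathbb E\operatorname{Tr}B^s\gtrsim h^{k\beta}M^{\beta-s}e^{-2k\varepsilon}. \tag{13}$$

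**Step 4: one code for all parameters.** Consider uniform codes $C$ of any length $k$ with $\operatorname{Tr}W_C\sigma^{\otimes k}>0$. Write $r=\frac1k\log|C|$ and
$$\psi_C(s,\beta)=\tfrac1k\log\tilde Q_s(W_C\|\sigma^{\otimes k})-(\beta-s)(r-R).$$
By (11) and (13), $\sup_C\psi_C=-\tilde G$ for $0<s<\beta<1$.

For (c), fix $s$ and let $\mathcal D$ be the segment $s\le\beta\le1$. Each $\psi_C$ is affine on it. For (b), let $\mathcal D$ be the triangle $0\le s\le\beta\le1$. Commutativity makes $\log\tilde Q_s$ a classical log-moment function, so each $\psi_C$ extends to a continuous convex function on $\mathcal D$.

Let $\Gamma'$ be the claimed exponent in either case. By convexity, $\sup_C\psi_C\ge-\Gamma'$ on the boundary of $\mathcal D$ as well. By compactness, finitely many $\psi_C$ have maximum exceeding $-\Gamma'-\varepsilon$ everywhere. By the minimax theorem, so does a convex combination of them, and its weights may be taken rational. Products of codes realize such combinations. Thus a single code $C$ satisfies $\psi_C>-\Gamma'-\varepsilon$ on $\mathcal D$.

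Take $\beta=1$ if $r>R$, and $\beta=s$ otherwise. With $d=(r-R)^+$, we obtain
$$e^{-k(1-s)d}\,\tilde Q_s(W_C\|\sigma^{\otimes k})\ge e^{-k(\Gamma'+\varepsilon)}. \tag{14}$$
This holds for the fixed $s$ in (c), and for every $s\in(0,1)$ in (b).

**Step 5: adjusting the rate.** Let $n=mk$ and $M=\lceil e^{nR}\rceil$. Split $C^m$ into $J=\lceil e^{nr}/M\rceil\le2e^{nd}$ nonempty parts of size at most $M$. Fill each part to size $M$ by cyclic repetition. The resulting uniform codes satisfy
$$\sum_{j=1}^JW_{C_j}\ge\tfrac J2\,W_C^{\otimes m}.$$
By subadditivity, monotonicity and (14),
$$\max_j\tilde Q_s(W_{C_j}\|\sigma^{\otimes n})\ge J^{-1}(J/2)^s\,\tilde Q_s(W_C\|\sigma^{\otimes k})^m\gtrsim e^{-n(\Gamma'+\varepsilon)}.$$
This gives (c) along multiples of $k$.

In case (b), the overlap of $C_j$ is $\operatorname{Tr}\min(W_{C_j},\sigma^{\otimes n})$. Apply Rotfel'd's inequality on each eigenspace of $\sigma^{\otimes n}$, with $\phi(t)=\min(t,a)$ for its eigenvalue $a$. Some $C_j$ then has overlap at least
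$$\tfrac12\operatorname{Tr}\min\big(W_C^{\otimes m},\ e^{-nd}\sigma^{\otimes n}\big).$$
For commuting $A,D\ge0$, the classical Chernoff theorem states that
$$\tfrac1m\log\operatorname{Tr}\min(A^{\otimes m},D^{\otimes m})\to\inf_{0<s<1}\log\operatorname{Tr}A^sD^{1-s}.$$
By (14), the overlap is at least $e^{-n(\Gamma'+\varepsilon)-o(n)}$.

For other lengths, append fewer than $k$ copies of a letter with $\operatorname{Tr}\sigma W_x>0$, and repeat words to reach the required size. In both (b) and (c) this costs a constant factor. Letting $\varepsilon\to0$ completes the proof. ∎

## References

1. X. He, S. S. Pradhan, A. Winter, *On the strong converse exponent and error exponent of the classical soft covering*, arXiv:2409.18307.
2. S. Watanabe, M. Hayashi, *Strong converse and second-order asymptotics of channel resolvability*, arXiv:1404.5507.
3. L. Yu, *Rényi resolvability, noise stability, and anti-contractivity*, arXiv:2402.07660.
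4. M. Hayashi, H.-C. Cheng, L. Gao, *Resolvability of classical-quantum channels*, arXiv:2410.16704.
5. H.-C. Cheng, L. Gao, S.-B. Li, H. Qiu, *Exponential analysis for trace-distance errors in quantum information theory*, arXiv:2611.34468.
6. S.-B. Li, H. Qiu, X. Zhang, *Strong converse exponents of quantum soft covering and privacy amplification*, arXiv:2608.16452.
7. S. Barman, O. Fawzi, *Algorithmic aspects of optimal channel coding*, arXiv:1508.04095.
8. Y. Altuğ, A. B. Wagner, *Refinement of the random coding bound*, IEEE Trans. Inf. Theory 60 (2014).
9. J. Scarlett, A. Martinez, A. Guillén i Fàbregas, *A derivation of the asymptotic random-coding prefactor*, Allerton Conference, 2013.
10. V. Y. F. Tan, *Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources*, arXiv:2611.13573.
11. R. Rubboli, M. Tomamichel, *The strong converse exponent of composable randomness extraction against quantum side information*, arXiv:2601.19182.
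12. A. J. Hoffman, *On approximate solutions of systems of linear inequalities*, J. Res. Nat. Bur. Standards 49 (1952).
13. K. M. R. Audenaert et al., *Discriminating states: the quantum Chernoff bound*, Phys. Rev. Lett. 98, 160501 (2007).
14. R. Bhatia, *Matrix Analysis*, Springer, 1997.
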